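\documentclass[prd,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Lh}{\hat{\mathbf L}}
\newcommand{\Jh}{\hat{\mathbf J}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bS}{\mathbf S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bO}{\bm\Omega}
\newcommand{\zh}{\hat{\mathbf z}}
\newcommand{\FFe}{\mathrm{FF_{eff}}}
\newcommand{\E}{\mathbb E}
\newcommand{\rms}{\operatorname{rms}}
\newcommand{\cP}{\mathcal P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{A provably effectual bank of non-precessing templates\\
for inspiralling compact binaries with generic spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a search for precessing inspirals that filters the data only with
non-precessing post-Newtonian (PN) templates. The templates lie on a lattice, and their
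outputs are combined along five-term arithmetic progressions, in each of $n$ frequency
bands. We prove a closed-form lower bound on the effective fitting factor $\FFe$ for
isotropic spins of uniformly distributed magnitude. It holds for any noise spectrum and
for the exact solutions of the 2PN two-spin precession equations, including transitional
precession. For a fine lattice it gives $1-\FFe=O(n^{-2})$ \emph{uniformly in the mass
ratio}. For a $(10,1.4)\,M_\odot$ binary, and for all heavier and more unequal black
hole-neutron star binaries, $\FFe>0.99$ is guaranteed by twelve bands, or by two in the
simple-precession model, if the signal power per logarithmic frequency has a single peak.
The reduced-spin bank falls to $0.92$ at unequal masses. In the 1.5PN single-spin model we
also prove a separation as the mass ratio $q\to0$. One band and $O(q^{-3})$ templates bring
$\FFe$ arbitrarily close to one, whereas a bank that attaches a bounded number of filters
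to each entry, as present precessing searches do, needs of order $q^{-4}$ entries to exceed
$0.888$. In this limit the gain over a non-precessing search persists at fixed false-alarm
probability. All results are analytical.
\end{abstract}
\maketitle

\section{Introduction}

Ground-based interferometers have now observed hundreds of compact binary coalescences.
Most were found by matched filtering, which correlates the data with a bank of predicted
waveforms. The usual banks assume that the spins are parallel to the orbital angular
momentum. Misaligned spins make the orbit precess~\cite{ACST}, and the resulting
modulations reduce the signal-to-noise ratio (SNR) that such a bank recovers.

Ajith \emph{et al.}~\cite{Ajith} built a three-dimensional bank of non-precessing
``reduced-spin'' templates. Their Monte-Carlo simulations gave effective fitting factors of
$0.92$--$0.99$ towards binaries with generic spins and total mass up to about
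$12\,M_\odot$. The performance deteriorates as the masses become unequal, and the
comparison at fixed false-alarm rate was left open. Harry \emph{et al.}~\cite{Harry} later
found $0.948$ for an aligned-spin bank averaged over black hole-neutron star binaries, and
improved on it with precessing banks about ten times larger.

The most economical precessing banks now use the fact that the dominant mode is a linear
combination of five waveforms~\cite{BCV,Pan}, which can be chosen as harmonics of the
precession frequency~\cite{LO,Fairhurst}. McIsaac, Hoy and Harry~\cite{McIsaac} obtained a
bank about three times the size of an aligned-spin one, with up to five filters per entry.
Related banks are given in Refs.~\cite{Dhurkunde,Zhou}. In all of them each entry carries
its own filters, and coverage is established by sampling.

There is another possibility. A non-precessing template locks on to one
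harmonic~\cite{BLO}. Lundgren and O'Shaughnessy~\cite{LO} therefore suggested running a
non-precessing search and recombining the power from several places in the bank, and
Fairhurst \emph{et al.}~\cite{Fairhurst} made a similar proposal for two harmonics. That
idea is theirs. To our knowledge it has not been accompanied by an error bound, extended
beyond simple precession, or shown to need fewer filters.

In this paper we supply these three things. We also use flat coordinates on the space of PN
phases~\cite{flat}, and the division of a filter into frequency bands, familiar from
multi-band filtering and relative binning~\cite{bands}. A complementary line of work
reduces the cost of each filter by factorization and screening~\cite{ratio}; our concern is
which filters are needed.

Section~\ref{sec:wave} specifies the signals. Section~\ref{sec:dist} bounds their distance
from sums of non-precessing waveforms, and Sec.~\ref{sec:bank} builds the bank.
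Section~\ref{sec:eff} proves its effectualness, Sec.~\ref{sec:size} treats its size and
detection volume, and Sec.~\ref{sec:concl} states what remains open. We set $G=c=1$.

\subsection{Summary of the paper}

Theorem~\ref{th:eff} bounds $\FFe$ from below, for the spin population of
Ref.~\cite{Ajith}, by an explicit function of the masses, the maximum spins and the number
of bands. Table~\ref{tab} evaluates it. The proof separates from the motion of the orbital
plane two fast rotations, whose angles are close to PN phases. The remaining motion has a
root-mean-square speed that is bounded independently of the mass ratio. No adiabatic
treatment of the precession is needed.

Theorem~\ref{th:size} compares bank sizes at leading order in the spin. The harmonics of a
four-parameter family of binaries then fall, asymptotically, in one three-dimensional space
of phases. Each filter can serve many binaries, and this saves a full power of the mass
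ratio over banks with separate filters for each entry.

\section{Waveforms from inspiralling binaries with generic spins}
\label{sec:wave}

Let $m_1\ge m_2$, $m=m_1+m_2$, $q=m_2/m_1$, $\eta=m_1m_2/m^2$ and $v=(\pi mf)^{1/3}$. In
the dynamical equations we set $m=1$. The orbital angular momentum is $\bL=L\Lh$ with
$L=\eta/v$, the spins have magnitudes $S_i=m_i^2\chi_i$, and $\bJ=\bL+\bS_1+\bS_2$. The
subscripts $z$ and $\perp$ denote components along and perpendicular to $\Lh$, and a prime
denotes $d/dL$. We observe $v_0\le v\le v_1$, with $v_1\le6^{-1/2}$.

We use the orbit-averaged 2PN precession equations, with black-hole quadrupole moments and
with $dv/dt=32\eta v^9/5$~\cite{Racine}:
\begin{gather}
\bS_1'=-(c_1\bL+c_0\bS_2)\times\bS_1,\qquad
\bS_2'=-(c_2\bL+c_0\bS_1)\times\bS_2,\qquad
\Lh'=-(c_1\bS_1+c_2\bS_2)\times\Lh, \label{eq:prec}\\
c_0=\frac{5L}{64\eta^3},\qquad
c_i=c_0\Big[1+\frac{3(1-\xi v)}{m_i}\Big],\qquad
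\xi=\frac{S_{1z}}{m_1}+\frac{S_{2z}}{m_2}. \nonumber
\end{gather}
They imply $\bJ'=\Lh$ and conserve $\xi\in[-1,1]$. Thus $c_1$ is a linear function of $L$,
with slope $C=5(4+3q)/(64\eta^3)$, and $0<c_1\le(1+v)CL$. Also $c_2\ge c_1$.

Let $R(L)$ be the co-precessing frame: $R\zh=\Lh$, and its angular velocity is
perpendicular to $\Lh$. Rotations act by unitary maps $U(R)$ on the space $\mathbb C^5$ of
symmetric traceless tensors. Put
$e=\frac12(\hat{\mathbf x}-i\hat{\mathbf y})\otimes(\hat{\mathbf x}-i\hat{\mathbf y})$.
In the restricted stationary-phase approximation the signal is~\cite{BCV,LO}
\begin{equation}
h(f)\propto f^{-7/6}\,D\cdot\psi(f),\qquad \psi=e^{-i\Psi}\,U(R)\,e .
\label{eq:signal}
\end{equation}
The dot is the bilinear contraction. The real unit tensor $D$ is the transverse-traceless
projection of the detector tensor, expressed in the source frame. We absorb $f^{-7/6}$ in
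the probability density $w(f)\propto f^{-7/3}/S_h(f)$ on the observed band, where $S_h$ is
the noise spectrum. Overlaps are then inner products in $L^2(w)$.

Let $\cP$ be the real span of $f^{(j-5)/3}$ for $0\le j\le8$, $\ln f$ and $f^{1/3}\ln f$.
A \emph{non-precessing template} is $e^{-i\phi}$ with $\phi\in\cP$. The space $\cP$
contains the 3.5PN reduced-spin phases, time shifts, and all cubic polynomials in $L$. As
in frequency-domain precessing models~\cite{LO}, we take the carrier phase $\Psi$ in $\cP$.
Its coefficients may be any bounded functions of the masses and spins.\footnote{If the
carrier differs from an element of $\cP$, the root-mean-square phase difference is to be
added to the distance $d$ of Eq.~(\ref{eq:d}).}

The population is that of Ref.~\cite{Ajith}. Each $\chi_i$ is uniform on $[0,\bar\chi_i]$
with $\bar\chi_i\le1$, and the spin directions and source orientation are independent and
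isotropic. We write $\E$ for the population mean and $\rms X=(\E|X|^2)^{1/2}$. If $\rho$ is
the optimal SNR and $\rho_{\rm bank}$ the recovered SNR, then~\cite{BCV}
\begin{equation}
\FFe^3=\E\rho_{\rm bank}^3\big/\E\rho^3 .
\end{equation}

Isotropic spins are known to remain isotropic~\cite{iso}. For Eq.~(\ref{eq:prec}) this is
exact. At fixed $L$, each of $\bS_1,\bS_2,\bL$ rotates with angular velocity equal to the
corresponding gradient of $-c_0(J^2/2+3L\xi-3\eta\xi^2/2)$. The vector field on the three
spheres of directions is therefore divergence-free, and preserves the uniform measure. We
may thus use the initial spin distribution at every $L$.

\section{Computation of the distance between signals and templates}
\label{sec:dist}

\subsection{Average over orientations}

We first reduce $\FFe$ to a distance that does not involve the orientation.

\begin{lemma}\label{lem:or}
Assign to each binary a function $\tilde\psi(f)\in\mathbb C^5$ that does not depend on $D$.
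Suppose that the search recovers at least the projection of $h$ on the span of the five
components of $\tilde\psi$. Then
\begin{equation}
\FFe^3\ge1-\tfrac32\sqrt{\tfrac{10}{7}}\;d^2\ge1-1.8\,d^2,\qquad
d^2=\E\int w\,|\psi-\tilde\psi|^2\,df .
\label{eq:d}
\end{equation}
\end{lemma}

\begin{pf}
The amplitude factor due to distance and sky position is independent of $D$ and cancels in
$\FFe$. The tensor $D$ is uniform on a rotation orbit in the unit sphere of $\mathbb R^5$.
Invariant polynomials in $D$ are generated by $\operatorname{tr}D^2$ and
$\operatorname{tr}D^3$. The orbit average of a quadratic or quartic form is therefore the
same on every unit orbit, and equals its average over the sphere:
\begin{equation}
\E D_aD_b=\tfrac15\delta_{ab},\qquad
\E D_aD_bD_cD_d=\tfrac1{35}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}
+\delta_{ad}\delta_{bc}).
\label{eq:mom}
\end{equation}

Fix the spins, and write
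\[
\rho^2=5\!\int\! w|D\cdot\psi|^2=5D^T\!AD,\qquad
\varrho^2=5\!\int\! w|D\cdot(\psi-\tilde\psi)|^2=5D^T\!BD .
\]
The real symmetric matrices $A,B$ are positive semidefinite, with $\operatorname{tr}A=1$
and $\operatorname{tr}B=\int w|\psi-\tilde\psi|^2$. Since $\psi\cdot\psi=0$, the real and
imaginary parts of $\psi$ are orthogonal and each has squared norm $1/2$. Hence no
eigenvalue of $A$ exceeds $1/2$. Equation~(\ref{eq:mom}) gives $\E\rho^2=1$,
$\E\varrho^2=\operatorname{tr}B$ and
\[
\E\rho^2\varrho^2=\tfrac57(\operatorname{tr}B+2\operatorname{tr}AB)
\le\tfrac{10}7\operatorname{tr}B .
\]
Now $\rho_{\rm bank}^2\ge\rho^2-\varrho^2$, so
$\rho^3-\rho_{\rm bank}^3\le\frac32\rho\varrho^2$. By the Cauchy--Schwarz inequality,
$\E\rho\varrho^2\le\sqrt{10/7}\,\operatorname{tr}B$. Average over the spins and use
$\E\rho^3\ge(\E\rho^2)^{3/2}=1$.
\end{pf}

\subsection{Choice of frame}

Let $Z(\varphi)$ be the rotation about $\zh$. Then
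$U(Z(\varphi))=\sum_{k=-2}^2e^{ik\varphi}\Pi_k$, where the $\Pi_k$ are orthogonal rank-one
projectors and $\Pi_2e=e$. Differentiating $e$ shows that, if a frame $Q$ has angular
velocity $\bO$, the vector $U(Q)e$ moves with speed
\begin{equation}
\big[\,|\bO|^2+3(\bO\cdot Q\zh)^2\,\big]^{1/2}.
\label{eq:speed}
\end{equation}

With probability one, $\bJ\ne0$ throughout the band (Appendix~\ref{app:avg}). Let $\beta$
be the angle between $\bJ$ and $\bL$. Let $G$ be a frame with $G\zh=\Jh$ and angular
velocity
\[
\bO_G=\Jh\times\Jh'=\bJ\times\Lh/J^2,\qquad \omega\equiv|\bO_G|=\sin\beta/J .
\]
Define two angles $\alpha,\epsilon$ and a rotation $W$ by
\begin{equation}
\alpha'=-c_1J,\qquad \epsilon'=-c_1J_z,\qquad R=G\,Z(\alpha)\,W\,Z(-\epsilon).
\label{eq:fact}
\end{equation}
The frame $RZ(\epsilon)$ has angular velocity $-c_1\bJ-(c_2-c_1)\bS_{2\perp}$, and
$GZ(\alpha)$ has angular velocity $\bO_G-c_1\bJ$. The angular velocity of $W$, carried to
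the inertial frame by $GZ(\alpha)$, is the difference:
\begin{equation}
\bO_W=-\bO_G-(c_2-c_1)\bS_{2\perp}.
\label{eq:OW}
\end{equation}
The large term $c_1\bJ$ has cancelled, and no approximation has been made.

By the \emph{simple-precession model} we mean Eq.~(\ref{eq:fact}) with $\bS_2=0$, with the
term $\xi v$ omitted from $c_1$, and with $G$ replaced by a constant in the
waveform~\cite{ACST,LO}. In that case $W$ rotates about a fixed axis normal to $\zh$ and
$W\zh$, with $|\beta'|=\omega$.

\subsection{Comparison with five non-precessing waveforms}

Consider one frequency band, and let a star denote values at a reference point $L_*$ in it.
For cubic polynomials $\tilde\alpha(L)$ and $\tilde\epsilon(L)$ with
$\tilde\epsilon_*=\epsilon_*$, put
\begin{equation}
\tilde\psi=e^{-i(\Psi+2\tilde\epsilon)}\,U\big(G_*Z(\tilde\alpha)W_*\big)e
=\sum_{k=-2}^2V_k\,e^{-i\phi_k},\qquad
\phi_k=\Psi+2\tilde\epsilon-k\tilde\alpha .
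\label{eq:approx}
\end{equation}
The constant vectors $V_k=U(G_*)\Pi_kU(W_*)e$ are orthogonal, and $\sum_k|V_k|^2=1$. The
five phases form an arithmetic progression in $\cP$. Apart from a constant, they differ
from the carrier only in the 1PN, 1.5PN and 2PN coefficients.

\begin{lemma}\label{lem:path}
For every solution of Eq.~(\ref{eq:prec}) with $\bJ\neq0$,
\begin{equation}
|\psi-\tilde\psi|(L)\le\left|\int_{L_*}^L\Big[\frac4{\sqrt3}\,\omega
+(c_2-c_1)S_{2\perp}+2|\epsilon'-\tilde\epsilon'|\Big]dy\right|
+2|\alpha-\tilde\alpha|(L).
\label{eq:path}
\end{equation}
In the simple-precession model, with $\tilde\epsilon=\epsilon$,
\begin{equation}
|\psi-\tilde\psi|^2\le(\beta-\beta_*)^2+4(\alpha-\tilde\alpha)^2 .
\label{eq:pathsimple}
\end{equation}
\end{lemma}

\begin{pf}
Fix $L$, and let $Q(y)=G(y)Z(\alpha(L))W(y)$. Consider the path
\[
y\longmapsto
\exp\big\{-i[\Psi(L)+2\tilde\epsilon(L)+2\epsilon(y)-2\tilde\epsilon(y)]\big\}\,U(Q(y))e .
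\]
At $y=L$ it equals $\psi(L)$. At $y=L_*$ it equals $\tilde\psi(L)$ with $\alpha$ in place
of $\tilde\alpha$. By Eq.~(\ref{eq:speed}), that replacement costs at most
$2|\alpha-\tilde\alpha|$.

Let $T$ be the rotation about $\Jh(y)$ through $\varphi=\alpha(L)-\alpha(y)$. The frame $Q$
has angular velocity $\bO_G+T\bO_W$, and $Q\zh=T\Lh$. After applying $T^{-1}$, we must
evaluate Eq.~(\ref{eq:speed}) with axis $\Lh$ and angular velocity
\[
(T^{-1}\bO_G-\bO_G)-(c_2-c_1)\bS_{2\perp}.
\]
The vector $\bO_G$ is perpendicular to both $\Jh$ and $\Lh$. The squared speed due to the
first term is thus at most
\[
\omega^2(2-2\cos\varphi+3\sin^2\varphi)\le\tfrac{16}3\,\omega^2 .
\]
The second term gives speed $(c_2-c_1)S_{2\perp}$, and the phase factor gives
$2|\epsilon'-\tilde\epsilon'|$. Integration proves Eq.~(\ref{eq:path}).

For Eq.~(\ref{eq:pathsimple}), interpolate linearly between $(\tilde\alpha,\beta_*)$ and
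$(\alpha,\beta)$. By Eq.~(\ref{eq:speed}), the line element is
$d\beta^2+(1+3\cos^2\beta)\,d\alpha^2\le d\beta^2+4\,d\alpha^2$.
\end{pf}

\section{Construction of the template bank}
\label{sec:bank}

Divide the range of $\ln v$ into $n$ bands of width $b=n^{-1}\ln(v_1/v_0)$. In each band we
make the following choices.
\begin{itemize}
\item The reference point is such that $\ln L_*$ is the $w$-weighted mean of $\ln L$ over
the band.
\item The cubic $\tilde\alpha$ interpolates $\alpha$ at the four Chebyshev nodes in $L$.
\item The cubic $\tilde\epsilon$ solves $\tilde\epsilon'=-c_1(L+a)$. Here
$a=(S_z+P/L)_*$, $S_z=S_{1z}+S_{2z}$ and $P=\bS_1\cdot\bS_2$.
\item Each $\phi_k$ is rounded to the nearest site of a lattice in $\cP$, in the norm
$(\int_{\rm band}w\phi^2)^{1/2}$. All binaries and all $k$ use the same lattice.
\end{itemize}
Constant phases are absorbed in $V_k$, so the lattice is taken among functions of zero
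mean. We choose one basis vector to be a time shift. Sites along that direction are samples
of the output of a single filter. The \emph{bank} is the finite set of filters that occur.

Joining the bands gives a function $\tilde\psi$ on the whole frequency range. We call the
span of its five components a \emph{readout}. The correlations of these components with the
data are fixed linear combinations of $5n$ filter outputs. The statistic is the norm of the
projection of the data on the readout, maximized over readouts. Readouts are labelled by
masses, spins and arrival time, and not by orientation. Each has five complex amplitudes
for every $n$, like a five-harmonic entry in Ref.~\cite{McIsaac}. For $n=1$ one can simply
use the span of the five templates.

Let $\mu$ be the mean squared norm of a point in the Voronoi cell of the lattice, summed
over the bands. Thus $\mu/2$ is the average mismatch in the metric approximation. The next
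statement does not rely on that approximation.

\begin{lemma}\label{lem:lat}
The lattices can be translated so that rounding increases $d^2$ by at most $\mu$.
\end{lemma}

\begin{pf}
Translate each lattice uniformly at random. The rounding error $u(f)$ of any fixed phase is
then uniform on the Voronoi cell, which is centrally symmetric. The mean of the rounded
$\tilde\psi$ is therefore $\langle\cos u\rangle\tilde\psi$. Rounding preserves
$|\tilde\psi|=1$, because the $V_k$ are orthogonal. The mean increase of
$|\psi-\tilde\psi|^2$ is consequently
\[
2\big(1-\langle\cos u\rangle\big)\operatorname{Re}(\psi^\dagger\tilde\psi)
\le\langle u^2\rangle .
\]
Integrate over frequency and over the population. Some translation does at least as well as
the mean.
\end{pf}

\section{Effectualness of the bank towards generic spinning binaries}
\label{sec:eff}

Put $\sigma^2=\int w\ln^2(L/L_*)\,df$, with the appropriate $L_*$ in each band. For every
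noise spectrum $\sigma\le b/2$. If the weight per logarithmic frequency, $f^{-4/3}/S_h$, is
unimodal, then $\sigma\le b/3$~\cite{Jacobson}.\footnote{A unimodal variable on $[0,1]$
with mode $M$ can be written $M+XY$, with $X$ uniform on $[0,1]$ and $Y\in[-M,1-M]$
independent of $X$. Its variance is $\E Y^2/3-(\E Y)^2/4$. Since
$\E Y^2\le(1-2M)\E Y+M(1-M)$, this is at most $[1-M(1-M)]/9$.} This holds whenever $S_h$ is
a sum of power laws with positive coefficients, since $\ln S_h$ is then convex in $\ln f$.

With $\zeta=q\bar\chi_2/\sqrt6$, define
\begin{gather}
\gamma=0.725+\frac{1.44\,\zeta}{1-\zeta},\qquad
\nu=\frac{5\sqrt2}{64}\,\frac{1+v_0}{v_0^2}\,\bar\chi_2,\qquad
\kappa=\frac{5\,[1+3(1+q)(1+v_0)]}{32\sqrt{27}\,v_0}\,\bar\chi_1\bar\chi_2\,e^b,
\label{eq:const}\\
r=\frac4{\sqrt3}\gamma+\nu+\kappa,\qquad
I(\lambda)=\frac{5(4+3q)}{64\,v_0^3}\,\frac{(1-e^{-b})^3}{3072}\,
\big[2(e^b-1)+8.66\,\lambda\big]. \nonumber
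\end{gather}

\begin{theorem}\label{th:eff}
For any masses and any noise spectrum, the bank of Sec.~\ref{sec:bank}, translated as in
Lemma~\ref{lem:lat}, satisfies
\begin{equation}
\FFe^3\ge1-1.8\,(d_0^2+\mu).
\end{equation}
For generic spins evolving by Eq.~(\ref{eq:prec}),
\[
d_0=\sigma r+2\delta,\qquad \delta=(\gamma+\nu)\,I(1.41).
\]
For simple precession,
\[
d_0^2=\gamma^2\sigma^2+4\delta^2,\qquad \delta=\gamma\,I(1),\qquad\gamma=0.725 .
\]
In both cases $d_0^2=O(n^{-2})$, with a constant that depends on $v_0$ but not on $q$.
\end{theorem}

\begin{pf}
We bound the terms of Lemma~\ref{lem:path}, expressing the three rates per unit $\ln L$.

\emph{Motion of $\Jh$.} Appendix~\ref{app:avg} shows that $\rms(L\omega)\le\gamma$.

\emph{The second spin.} The definitions give
\[
L(c_2-c_1)S_{2\perp}=\tfrac{15}{64}(1-q^2)(1-\xi v)\,\chi_{2\perp}/v^2 .
\]
Since $\rms\chi_{2\perp}=\sqrt2\,\bar\chi_2/3$, the root mean square is at most $\nu$.

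\emph{The angle $\epsilon$.} Differentiate $J^2=L^2+2LS_z+S_1^2+S_2^2+2P$, and compare with
$(J^2)'=2(L+S_z)$. This gives $LS_z'+P'=0$, and hence
\[
S_z-a=-\frac PL-\int_{L_*}^L\frac{P(y)}{y^2}\,dy .
\]
At every frequency $\rms P=\eta^2\bar\chi_1\bar\chi_2/\sqrt{27}$. Minkowski's inequality
gives
\[
\rms[L(S_z-a)]\le(1+|1-L/L_*|)\rms P\le e^b\rms P .
\]
As $|\epsilon'-\tilde\epsilon'|=c_1|S_z-a|$ and $c_1\le c_0[1+3(1+q)(1+v)]$, we obtain
$\rms[2L(\epsilon'-\tilde\epsilon')]\le\kappa$.

\emph{The angle $\alpha$.} We have $J'=\zh\cdot W\zh$, so $|J''|\le|\bO_W|$. By
Eq.~(\ref{eq:OW}), $\rms(LJ'')\le\gamma+\nu$.

Let the band be $[L_-,L_+]$, with length $\Delta$ and Chebyshev nodes $x_1,\dots,x_4$. For
$L$ distinct from the nodes, the interpolation remainder is~\cite{splines}
\[
\alpha(L)-\tilde\alpha(L)=\frac1{24}\prod_{j=1}^4(L-x_j)\int M(y)\,\alpha''''(y)\,dy .
\]
Here $M$ is the cubic B-spline of unit integral with knots $x_1,\dots,x_4,L$. It is
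nonnegative and unimodal, vanishes at the ends of its support, and is bounded by $4$
divided by the length of the support. That length is at least $\Delta\cos(\pi/8)$, so
$\int|M'|\le8.66/\Delta$. The product has modulus at most $\Delta^4/128$. Integration by
parts removes the third derivative of $J$:
\[
-\int M\alpha''''=\int M\,(3CJ''+c_1J''')=\int(2CM-c_1M')\,J'' .
\]
Using $c_1\le1.41\,CL$ and Minkowski's inequality, we find
\[
\rms(\alpha-\tilde\alpha)\le\frac{C\Delta^3}{3072}
\Big[\frac{2\Delta}{L_-}+8.66\times1.41\Big](\gamma+\nu)\le\delta .
\]
The last step uses $\Delta/L_-=e^b-1$ and $\Delta\le\eta(1-e^{-b})/v_0$.

\emph{Conclusion.} Equation~(\ref{eq:path}) now gives
$\rms|\psi-\tilde\psi|\le r|\ln(L/L_*)|+2\delta$. Taking the norm in $L^2(w)$ yields
$d\le\sigma r+2\delta$ before rounding.

For simple precession, $\tilde\epsilon=\epsilon$, $c_1=CL$ and $\nu=0$. Also
$\rms(\beta-\beta_*)\le\gamma|\ln(L/L_*)|$. Equation~(\ref{eq:pathsimple}) gives
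$d^2\le\gamma^2\sigma^2+4\delta^2$. Lemmas~\ref{lem:lat} and~\ref{lem:or} complete both
cases.
\end{pf}

\begin{table}[t]
\caption{Bounds from Theorem~\ref{th:eff} for all $m\ge11.4\,M_\odot$ and $q\le0.14$, with
$\bar\chi_1=0.98$, a band from $20\,$Hz to $v=6^{-1/2}$, and a unimodal weight. They follow
on substituting $v_0=0.152$, $q=0.14$, $b=0.99/n$ and $\sigma=b/3$. The columns
$r,\delta,d_0^2$ are rounded up. The last column is the limit $\mu\to0$, rounded down.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Signals & $n$ & $r$ & $\delta$ & $d_0^2$ & $\FFe\ge$\\ \hline
Simple precession & 1 & -- & 0.0695 & 0.0766 & 0.951\\
Simple precession & 2 & -- & 0.0138 & 0.0151 & 0.990\\
Generic, $\bar\chi_2=0.05$ & 3 & 2.03 & 0.0094 & 0.0587 & 0.963\\
Generic, $\bar\chi_2=0.05$ & 6 & 2.02 & 0.0015 & 0.0131 & 0.992\\
Generic, $\bar\chi_2=0.4$ & 6 & 4.41 & 0.0043 & 0.0631 & 0.960\\
Generic, $\bar\chi_2=0.4$ & 12 & 4.38 & 0.0006 & 0.0148 & 0.991\\
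\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates the theorem for both neutron-star spin ranges of
Ref.~\cite{Ajith}. It starts at $(10,1.4)\,M_\odot$, in the unequal-mass corner where the
reduced-spin bank is least effectual, and continues to hold as $q\to0$. Knowledge of the
spectrum sharpens the result. For $S_h\propto1+(44\,{\rm Hz}/f)^4$, a rough model of
Advanced LIGO over this band, Appendix~\ref{app:psd} gives $\sigma^2\le0.048$ at
$(10,1.4)\,M_\odot$. A single band then gives $\FFe\ge0.972$ for simple precession.

Two differences from the value $0.92$ of Ref.~\cite{Ajith} should be kept in mind. That
value includes a discretization loss of about $2\%$; in our bounds each $0.5\%$ of average
lattice mismatch costs about $0.6\%$. It also includes differences between PN approximants,
which our signal model excludes.

\section{Size of the bank and detection volume at unequal masses}
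\label{sec:size}

We now count filters at leading order in the spin. We take $\bS_2=0$, omit $\xi v$ from
$c_1$, and truncate the reduced-spin phase~\cite{Ajith} at 1.5PN order:
\begin{equation}
\Psi=2\pi ft_0+\phi_0+\frac3{128\eta v^5}\Big[1+\Big(\frac{3715}{756}
+\frac{55\eta}9\Big)v^2+\Big(\frac{113}3\chi-16\pi\Big)v^3\Big],
\end{equation}
where $\chi=(m_1/m-38\eta/113)\chi_{1z}$. The precession equations are still solved
exactly. Let $\cP_3$ be the span of $1,f,f^{-5/3},f^{-1},f^{-2/3}$. Apart from time and
phase, this is the space of the three chirp times used in Ref.~\cite{Ajith}.

The band and the noise spectrum are fixed. The mass $m_1$ is uniform on a fixed interval
for which $v<6^{-1/2}$ in the band, and $q$ is uniform on $[q_0,2q_0]$. The mean $\E$ now
includes the masses, with $\rho$ normalized as in Lemma~\ref{lem:or}. All limits are for
$q_0\to0$.

\begin{theorem}\label{th:size}
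Let $F_1=(274/441)^{1/4}<0.888$, and fix $\mu>0$.

(a) A lattice bank of $O(q_0^{-3})$ templates from $\cP_3$, with one band, achieves
$\liminf\FFe^3\ge1-1.8\mu$.

(b) Fix $\ell$. Consider any bank whose entries are spans of at most $\ell$ arbitrary
filters, with the projection maximized over entries and arrival time. If it has
$o(q_0^{-4})$ entries, then $\limsup\FFe\le F_1$. The same bound holds for banks of single
templates from $\cP_3$, whatever their size.

(c) Consider stationary Gaussian noise of duration proportional to $q_0^{-p}$, with $p\ge1$,
and a fixed false-alarm probability. Measure detection volume by $(\FFe/\rho_{\rm th})^3$,
where $\rho_{\rm th}$ is the threshold. Compare the search in (a) with any bank of single
$\cP_3$ templates that uses a common threshold and covers the non-precessing signals at a
fixed positive minimal match. The lower limit of the ratio of volumes is at least
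\begin{equation}
(1-1.8\mu)\Big(\frac{441}{274}\Big)^{3/4}\Big(\frac{3+p}{4+p}\Big)^{3/2}.
\label{eq:gain}
\end{equation}
All readouts above threshold can be found by evaluating, in noise, an expected number of at
most $q_0^{-3-o(1)}$ readouts per unit time.
\end{theorem}

The signals themselves last a time proportional to $q_0^{-1}$, which is why we take
$p\ge1$. As $\mu\to0$, expression~(\ref{eq:gain}) exceeds $1.02$ at $p=1$, and it increases
with $p$ towards $1.429$. Part~(b) applies to the architecture of
Refs.~\cite{Harry,McIsaac,Dhurkunde,Zhou}, where each entry is filtered separately. Our
search also has of order $q_0^{-4}$ readouts, but they share filters and few of them need
to be evaluated.

\medskip\noindent\emph{Proof of (a).}
Here $a=S_{1z}$ is constant, $L=O(q_0)$ and $C=O(q_0^{-3})$. Up to constants, choose
\[
\tilde\epsilon=\epsilon=-C\Big(\frac{L^3}3+\frac{aL^2}2\Big),\qquad
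\tilde\alpha=-C\Big(\frac{S_1L^2}2+\frac{aL^3}{3S_1}\Big),
\]
with $\tilde\alpha_*=\alpha_*$. Fix $\chi_0>0$. Uniformly for $\chi_1\ge\chi_0$ we have
$J=S_1+La/S_1+O(q_0^2)$. Thus $\alpha-\tilde\alpha=O(q_0)$ and $\int\omega\,dL=O(q_0)$.
Lemma~\ref{lem:path} gives
\begin{equation}
\sup_f|\psi-\tilde\psi|=O(q_0)\qquad(\chi_1\ge\chi_0).
\label{eq:small}
\end{equation}
Since $|\psi-\tilde\psi|\le2$ always and $\chi_0$ is arbitrary, $d\to0$.

Every $\phi_k$ lies in $\cP_3$. Its coefficients $\theta_0,\theta_2,\theta_{3,k}$ of
$f^{-5/3},f^{-1},f^{-2/3}$ are $O(q_0^{-1})$ for all spins. A fixed lattice in $\cP_3$
therefore needs $O(q_0^{-3})$ filters. Apply Lemmas~\ref{lem:lat} and~\ref{lem:or}.

\medskip\noindent\emph{Proof of (b).}
We first show that one entry can capture two harmonics of only a few binaries. Write
$t_\theta$ for the $\cP_3$ template with nonconstant coefficients $\theta\in\mathbb R^4$.
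The curve $(f,f^{-5/3},f^{-1},f^{-2/3})$ has four linearly independent derivatives at every
point. The Fourier transform of a smooth density on such a curve vanishes at
infinity~\cite{Stein}. Approximating $w$ in $L^1$ gives
\begin{equation}
\langle t_\theta,t_{\theta'}\rangle\to0\quad\text{as }|\theta-\theta'|\to\infty .
\label{eq:RL}
\end{equation}

Fix $\tau>0$ and an integer $N>2\ell/\tau^2$. Choose $R_0$ so that these overlaps have
modulus at most $1/N$ at distances $\ge R_0$. Let $\Pi$ project on one entry. For $N$
points mutually at least $R_0$ apart, the Gram matrix has norm at most $2$, and so
$\sum\|\Pi t_\theta\|^2\le2\ell<N\tau^2$. Hence the set
$\{\theta:\|\Pi t_\theta\|>\tau\}$ is covered by $N$ balls of radius $R_0$. A time shift of
the entry moves these balls only along the coefficient of $f$.

Suppose that, at some arrival time, two harmonics $k\ne k'$ of a binary both have
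projection greater than $\tau$ on this entry. Then
$(\theta_0,\theta_2,\theta_{3,k},\theta_{3,k'})$ lies in a set, determined by the entry,
whose volume is bounded independently of the entry and of $q_0$. With physical masses and
$u=m_2/q_0$,
\begin{equation}
q_0\theta_0\to\frac{3\,m_1^{-2/3}}{128\,\pi^{5/3}u},\qquad
q_0\theta_2\to\frac{3715}{32256\,\pi u},\qquad
q_0\theta_{3,k}\to\frac{m_1^{1/3}}{\pi^{2/3}u}
\Big(\frac{73}{128}\chi_{1z}+\frac{5k}{32}\chi_1-\frac{3\pi}8\Big).
\end{equation}
The convergence is in $C^1$ on the compact convex set of $(m_1,u,\chi_{1z},\chi_1)$ with
$\chi_1\ge\chi_0$, where the population density is bounded. For $k\ne k'$ the limiting map
has a smooth inverse. The rescaled maps are therefore uniformly bi-Lipschitz for small
$q_0$, and the binaries in question have probability $O(q_0^4)$.

With $o(q_0^{-4})$ entries, the union of these events has probability $o(1)$. For single
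$\cP_3$ templates the events are eventually empty, by Eq.~(\ref{eq:RL}), because the
harmonics move apart.

For all other binaries with $\chi_1\ge\chi_0$, put $h_k=\sqrt5\,D\cdot V_k$. The
Cauchy--Schwarz inequality gives $\sum_k|h_k|\le\sqrt5$, so Eq.~(\ref{eq:small}) implies
\[
\rho_{\rm bank}\le\max_k|h_k|+\sqrt5\,\tau+O(q_0).
\]
The weights are squares of Wigner matrix elements:
\[
|V_k|^2=\binom4{2+k}x^{2+k}(1-x)^{2-k},\qquad x=\cos^2(\beta_*/2).
\]
In the limit $\beta_*$ is the spin tilt, so $x$ is uniform on $[0,1]$. Thus $\E|V_k|^4$
tends to $1/9$, $4/63$ and $2/35$ for $|k|=2,1,0$. By Eq.~(\ref{eq:mom}), the orientation
average of $|h_k|^4$ is $\frac{10}7|V_k|^4$ for $k\ne0$ and $\frac{15}7|V_0|^4$ for $k=0$.
Therefore
\[
\E\max_k|h_k|^3\le\Big(\sum_k\E|h_k|^4\Big)^{3/4}\longrightarrow
\Big[\frac{10}7\Big(\frac29+\frac8{63}\Big)+\frac{15}7\cdot\frac2{35}\Big]^{3/4}=F_1^3 .
\]
Use $\rho_{\rm bank}\le\sqrt5$ on the excluded binaries and $\E\rho^3\ge1$. Then let $\tau$
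and $\chi_0$ tend to zero.

\medskip\noindent\emph{Proof of (c).}
Retain only the readouts for which the coefficient of $f^{-2/3}$ in $\tilde\alpha$ has
modulus at least $q_0^{-1/2}$. This omits a vanishing fraction of the binaries. That
coefficient is $O(q_0^{-1})$, while the coefficient of $f^{-1}$ is $O(1)$. Each lattice
site therefore belongs to $O(q_0^{-1})$ readouts, and there are $O(q_0^{-4-p})$ readouts in
the whole observation. The squared statistic of each has a $\chi^2$ distribution with ten
degrees of freedom. By the union bound we may take
\[
\rho_{\rm th}^2=[2(4+p)+o(1)]\ln q_0^{-1}.
\]

The non-precessing signals fill a volume of order $q_0^{-3}$ in the three coefficients. By
Eq.~(\ref{eq:RL}), each competing template covers a set of bounded diameter. For any
$\tau>0$, the competing search thus contains of order $q_0^{-3-p}$ time-shifted templates
with pairwise overlaps below $\tau$. Apply Slepian's inequality~\cite{Slepian} to the real
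parts of their outputs. Their maximum stochastically dominates that of equally many unit
Gaussian variables with common correlation $\tau$. The squared threshold of that search is
therefore at least $[2(1-\tau)(3+p)-o(1)]\ln q_0^{-1}$. Letting $\tau\to0$ and using (a)
and (b) proves Eq.~(\ref{eq:gain}).

Finally, the Gram matrix of each retained readout tends uniformly to the identity. A
readout above threshold must then contain a template with squared SNR at least
$[1-o(1)]\rho_{\rm th}^2/5$. In noise, a given site does so with probability
$q_0^{(4+p)/5-o(1)}\le q_0^{1-o(1)}$. It suffices to evaluate the $O(q_0^{-1})$ readouts
through each such site, and there are $O(q_0^{-3})$ sites per unit time. \hfill$\square$

\section{Conclusion and outlook}
\label{sec:concl}

The loss of effectualness of non-precessing templates at unequal masses can be removed
without filtering against any precessing waveform. For the spin population of
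Ref.~\cite{Ajith}, we have proved effective fitting factors above $0.99$ with a number of
bands that does not grow as the masses become more unequal. The proof includes the second
spin and the motion of the total angular momentum. In the leading-order model, sharing the
filters lowers their number from order $q^{-4}$ to order $q^{-3}$, which is the scaling of
the non-precessing bank itself.

The results have definite limits. They concern the dominant inspiral mode in one detector,
with the dynamics and carrier specified in Sec.~\ref{sec:wave}. For two spins,
Theorem~\ref{th:eff} bounds the recovered SNR but not the number of readouts, which affects
both the cost and the threshold. Theorem~\ref{th:size} is asymptotic and uses the 1.5PN
truncation in an essential way. Higher PN terms give the set of harmonics a thickness in
further directions of $\cP$, and we do not claim the same exponents when they are included.
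We have not counted templates for a real detector, or shown that an implementation would be
faster or more sensitive than existing pipelines. Those questions need numerical work.

\appendix

\section{Population average of the motion of the total angular momentum}
\label{app:avg}

Fix $\bK=\bL+\bS_2$, and let $\bS_1$ be isotropic with magnitude $sK$. Let $\beta_K$ be the
angle between $\bJ$ and $\bK$. Integration over the direction of $\bS_1$ gives
\begin{align}
g_0(s)&\equiv\Big\langle\frac{K^2}{J^2}\Big\rangle
=\frac1{2s}\ln\Big|\frac{1+s}{1-s}\Big|,\\
g(s)&\equiv\Big\langle\frac{K^2\sin^2\beta_K}{J^2}\Big\rangle
=\frac12\int_{-1}^1\frac{s^2(1-z^2)\,dz}{(1+s^2+2sz)^2}
=\frac{(1+s^2)g_0(s)-1}2 .
\end{align}
Thus $g(s)=g(1/s)$, and $g(s)=\sum_{j\ge1}2j\,s^{2j}/(4j^2-1)$ for $s<1$. Integrating term
by term,
\[
\int_0^\infty g\,ds=\frac12\sum_{j\ge1}\Big(\frac1{2j-1}+\frac1{2j+1}\Big)^2
=\frac{\pi^2}8 .
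\]
For $0<u\le1$, the mean of $g$ over $[0,1/u]$ is therefore
\[
u\Big[\frac{\pi^2}8-\int_0^u\frac{g(s)}{s^2}\,ds\Big]
\le\frac{\pi^2u}8-\frac{2u^2}3-\frac{4u^4}{45}
\le1.2338\,u-0.7804\,u^2+0.0365<0.525 .
\]
We used $u^4\ge1.28\,u^2-0.4096$. Since $g$ increases on $[0,1)$, the same bound holds for
the mean over every interval $[0,s_{\max}]$. As $g_0\le2g+1$, the mean of $g_0$ is below
$2.05$.

Now $L\sin\beta=|\Jh\times\bL|\le K\sin\beta_K+S_2$. Also $S_2/L=q\chi_2v\le\zeta$, so
$S_2/K\le\zeta/(1-\zeta)$. Conditionally on $\bS_2$, and hence unconditionally,
\[
\rms(L\omega)\le\sqrt{0.525}+\sqrt{2.05}\,\frac{\zeta}{1-\zeta}\le\gamma .
\]
The bound on $g_0$ also shows that $\E\int J^{-2}dL$ is finite. Since $|\bJ'|=1$, a zero of
$\bJ$ would make this integral diverge. Such zeros therefore have probability zero.

\section{Bandwidth of a model noise spectrum}
\label{app:psd}

Let $S_h\propto1+(44\,{\rm Hz}/f)^4$ and $x=\frac13\ln(44\,{\rm Hz}/f)$. The weight per
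unit $x$ is proportional to $e^{4x}/(1+e^{12x})$. From
\[
\int_{-\infty}^\infty\frac{e^{(4+t)x}}{1+e^{12x}}\,dx
=\frac{\pi/12}{\sin[\pi(4+t)/12]},
\]
its integral over the line is $0.3023$, its mean is $-0.1511$, and its variance is below
$0.0914$.

For $m=11.4\,M_\odot$ the band is $-0.7236\le x\le0.2628$. Below the band, the weight lies
between $0.9998\,e^{4x}$ and $e^{4x}$. Above it, the weight lies between $0.959\,e^{-8x}$
and $e^{-8x}$. Integrating these exponentials shows that the two tails have probabilities
at most $0.0458$ and $0.0506$, and contribute at least $0.0337$ and $0.0148$ to the
variance. For $n=1$, therefore,
\[
\sigma^2\le\frac{0.0914-0.0337-0.0148}{1-0.0458-0.0506}<0.048 .
\]

\begin{thebibliography}{99}
\bibitem{ACST} T.~A. Apostolatos, C.~Cutler, G.~J. Sussman and K.~S. Thorne,
Phys. Rev. D \textbf{49}, 6274 (1994).
\bibitem{Ajith} P.~Ajith, N.~Fotopoulos, S.~Privitera, A.~Neunzert, N.~Mazumder and
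A.~J. Weinstein, arXiv:1210.6666.
\bibitem{Harry} I.~Harry, S.~Privitera, A.~Boh\'e and A.~Buonanno,
Phys. Rev. D \textbf{94}, 024012 (2016).
\bibitem{BCV} A.~Buonanno, Y.~Chen and M.~Vallisneri,
Phys. Rev. D \textbf{67}, 104025 (2003).
\bibitem{Pan} Y.~Pan, A.~Buonanno, Y.~Chen and M.~Vallisneri,
Phys. Rev. D \textbf{69}, 104017 (2004).
\bibitem{LO} A.~Lundgren and R.~O'Shaughnessy, Phys. Rev. D \textbf{89}, 044021 (2014).
\bibitem{Fairhurst} S.~Fairhurst, R.~Green, C.~Hoy, M.~Hannam and A.~Muir,
arXiv:1908.05707.
\bibitem{McIsaac} C.~McIsaac, C.~Hoy and I.~Harry, Phys. Rev. D \textbf{108}, 123016 (2023).
\bibitem{Dhurkunde} R.~Dhurkunde and I.~Harry, arXiv:2601.04276.
\bibitem{Zhou} Z.~Zhou \emph{et al.}, arXiv:2603.05784.
\bibitem{BLO} D.~A. Brown, A.~Lundgren and R.~O'Shaughnessy,
Phys. Rev. D \textbf{86}, 064020 (2012).
\bibitem{flat} D.~A. Brown, I.~Harry, A.~Lundgren and A.~H. Nitz,
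Phys. Rev. D \textbf{86}, 084017 (2012);
J.~Roulet \emph{et al.}, Phys. Rev. D \textbf{99}, 123022 (2019).
\bibitem{bands} T.~Adams \emph{et al.}, Class. Quantum Grav. \textbf{33}, 175012 (2016);
B.~Zackay, L.~Dai and T.~Venumadhav, arXiv:1806.08792.
\bibitem{ratio} A.~H. Nitz, K.~Kacanja and K.~Soni, arXiv:2601.18835;
K.~Kacanja and A.~H. Nitz, arXiv:2612.00650.
\bibitem{Racine} \'E.~Racine, Phys. Rev. D \textbf{78}, 044021 (2008);
D.~Gerosa \emph{et al.}, Phys. Rev. D \textbf{92}, 064016 (2015).
\bibitem{iso} T.~Bogdanovi\'c, C.~S. Reynolds and M.~C. Miller,
Astrophys. J. \textbf{661}, L147 (2007);
M.~Kesden, U.~Sperhake and E.~Berti, arXiv:1002.2643.
\bibitem{Jacobson} H.~I. Jacobson, Ann. Math. Statist. \textbf{40}, 1746 (1969).
\bibitem{splines} H.~B. Curry and I.~J. Schoenberg, J. Analyse Math. \textbf{17}, 71 (1966);
C.~de Boor, \emph{A Practical Guide to Splines} (Springer, 1978).
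\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993),
Chap.~VIII.
\bibitem{Slepian} D.~Slepian, Bell Syst. Tech. J. \textbf{41}, 463 (1962).
\end{thebibliography}

\end{document}
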